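\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def \QQ {\mathbb Q}
\def \NN {\mathbb N}
\def \DCFm{\operatorname{DCF}_{0,m}}
\def \GDCF{G\operatorname{-DCF}_{0,m}}
\def \GDF{G\operatorname{-DF}_{0,m}}
\def \Frac {\operatorname{Frac}}
\def \irr {\operatorname{irr}}

\title[Finite group actions on differential fields]{A short proof of companionability for \\ differential fields with finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C60, 12L12, 12H05, 12H10}
\keywords{model companion, differential fields, group actions, specialisation}

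\begin{document}

\begin{abstract}
Fix a finite group $G$. Hoffmann and Le\'on S\'anchez proved that the theory of fields of characteristic zero with $m$ commuting derivations and a compatible action of $G$ has a model companion. We give a short, self-contained proof. We spread out a finitely generated extension to a localised hypersurface over a finitely generated differential ring, and then specialise that ring. This removes the need for Rosenfeld's Lemma or any other integrability criterion, for degree bounds on polynomial ideals, and for a test of $G$-invariance. The existence of $\DCFm$ is not assumed, and is recovered as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Model companions are known for many theories of fields with operators. For several commuting derivations in characteristic zero, the companion $\DCFm$ is due to McGrail \cite{McGrail}, with other treatments by Tressl \cite{Tre2005} and Pierce \cite{Pierce}; for actions of a finite group it is due to Hoffmann and Kowalski \cite{HK2018}. Hoffmann and Le\'on S\'anchez \cite{HLS} combined the two settings. Let $G$ be a finite group, let $m\in\NN$, and let $\GDF$ be the theory of fields of characteristic zero with $m$ commuting derivations and an action of $G$ commuting with them. The main theorem of \cite{HLS} (Theorem 3.8 there, together with Corollary 3.7) says that $\GDF$ has a model companion $\GDCF$, whose models are described by a condition on $G$-invariant prime differential ideals. The aim of this note is to prove that theorem by elementary means.

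\medskip

The difficulty is to express existential closedness in first-order terms. The proof in \cite{HLS} does so by showing that characteristic sets of $G$-invariant prime differential ideals can be recognised by formulas. This takes three ingredients:
\begin{enumerate}
\item[(i)] Rosenfeld's Lemma on coherent autoreduced sets;
\item[(ii)] uniform bounds for membership, primality and saturation of polynomial ideals, from \cite{vddsch} and \cite{Tre2005};
\item[(iii)] a test for two characteristic sets to define the same ideal, which is used to detect $G$-invariance.
\end{enumerate}
A second route is a later theorem of Hoffmann and Kowalski \cite{HK2023} on finite group actions in stable theories for which the PAC property is first-order. To apply it here one needs the model theory of $\DCFm$, and also the elementarity of PAC-differential fields, proved by Le\'on S\'anchez and Tressl \cite{LST}. Pierce \cite{Pierce}, who has no group, avoids characteristic sets by proving an integrability criterion for differential kernels; see also \cite{DLS}. Recently Gogolok \cite{Gog} unified a number of axiomatisations by means of varieties with operators. These code extensions of finite transcendence degree, and their definability again comes from bounds as in (ii).

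\medskip

Our proof uses none of (i)--(iii), and puts no other criterion in their place. We never have to decide whether a given system of equations is consistent. We start from a system that \emph{already has} a solution in an extension of $K$, and place that solution in a ring
$$B\cong\big(A[Z]/(f)\big)[1/h]$$
closed under all the operators. Here $A$ is a finitely generated differential subring of $K$ and $Z$ is a possibly infinite set of indeterminates. For any specialisation $A\to K'$, the ring $B\otimes_AK'$ inherits the commuting derivations, the group action and the solution. It is a domain as soon as the single polynomial $f$ remains irreducible and does not divide $h$, and this is plainly a first-order condition. Beyond basic algebra, the only tools are Dickson's lemma, Hilbert's basis theorem and the primitive element theorem.

\medskip

The individual ideas have a long history. Lemma~\ref{reduction} is a weak form of Ritt's reduction \cite[Chapter I]{Kolchin} and of Tressl's structure theorem for differential algebras \cite{Tre2002}, with the leaders chosen by algebraic dependence as in \cite{Pierce}. Extension of differential specialisations goes back to Ritt, Seidenberg, Rosenfeld and Kolchin. Kac \cite{Kac} and Rosen \cite{Rosen} characterise differentially closed fields by such an extension property, and our axioms are in the same spirit; Rosen's proof for several derivations, however, starts from quantifier elimination for $\DCFm$. Passing to a hypersurface to make irreducibility first-order is familiar from the theory of PAC-fields \cite{FJ}. Our contribution is the observation that these ideas together suffice for the theorem.

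\medskip

Section~\ref{prelim} contains the one lemma of differential algebra that we need, and Section~\ref{companion} constructs the model companion. In Section~\ref{geometric} we recover the description of its models given in \cite{HLS}. Section~\ref{final} comments on the scope of the method.

\medskip

\noindent {\bf Conventions.} All rings and subrings are commutative $\QQ$-algebras, so all fields have characteristic zero. We allow $m=0$, and group actions need not be faithful.

\section{Differential algebraic preliminaries}\label{prelim}

A differential ring is a ring with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$. Let $\Theta$ be the set of operators $\delta^\xi=\delta_1^{\xi_1}\cdots\delta_m^{\xi_m}$ with $\xi\in\NN^m$. Given $x=(x_1,\dots,x_n)$, put
$$V=\{\theta x_i\;:\;\theta\in\Theta,\ 1\leqslant i\leqslant n\},$$
so that the ring of differential polynomials over a differential ring $A$ is $A\{x\}=A[V]$. For an $n$-tuple $a$ and $S\subseteq V$, we write $S(a)$ for the family $(v(a))_{v\in S}$. The differential ring generated by $a$ over $A$ is $A\{a\}$, and the differential field generated by $a$ over a differential field $K$ is $K\langle a\rangle$.

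Order the variables $\delta^\xi x_i$ by comparing the tuples $(\xi_1+\dots+\xi_m,i,\xi_1,\dots,\xi_m)$ lexicographically. Each variable has finitely many predecessors. Moreover, for $\delta\in\Delta$ we have $v<\delta v$, and $v<w$ implies $\delta v<\delta w$. Suppose that $p\in A[w:w\leqslant u]$. The chain rule and induction on the order of $\theta$ then give
\begin{equation}\label{chain}
\theta p-\frac{\partial p}{\partial u}\cdot\theta u\;\in\;A[w:w<\theta u]\qquad\text{for all }\theta\in\Theta\setminus\{1\}.
\end{equation}

Dickson's lemma says that a subset of $\NN^m$ has only finitely many minimal elements in the coordinatewise order. Hence every $S\subseteq V$ has a finite subset $U$ with $S\subseteq\Theta U$.

\begin{lemma}\label{reduction}
Let $K\subseteq L$ be differential fields and $a\in L^n$. There are disjoint sets $W,X\subseteq V$ with $W$ finite, a finite set $\Phi\subseteq K[W]$, and $s\in K[W]$ such that:
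\begin{enumerate}
\item $X(a)$ is algebraically independent over $K(W(a))$;
\item the members of $\Phi$ vanish at $a$, and $s(a)\neq0$;
\item if a differential subring $A\subseteq K$ contains the coefficients of the members of $\Phi$, then $s\in A[W]$, and for every $r\in A\{x\}$ there is $e\in\NN$ with
$$s^e r\in A[W\cup X]+[\Phi].$$
Here $[\Phi]$ is the differential ideal generated by $\Phi$ in $A\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $v\in V$ \emph{free} if $v(a)$ is transcendental over $K(w(a):w<v)$. Choose a finite set $U$ of non-free variables such that every non-free variable lies in $\Theta U$. Let $W$ be a finite initial segment of $V$ containing $U$, and let $X$ be the set of free variables outside $W$. Then (1) holds.

For $u\in U$, clear denominators in the minimal polynomial of $u(a)$ over $K(w(a):w<u)$. This gives $p_u\in K[w:w\leqslant u]$ with $p_u(a)=0$. As the characteristic is zero, $s_u:=\partial p_u/\partial u$ does not vanish at $a$. So (2) holds for $\Phi=\{p_u:u\in U\}$ and $s=\prod_{u\in U}s_u$.

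Let $A$ be as in (3). Every $s_u$ lies in $A[W]$, and hence so does $s$. It follows that the elements $r$ satisfying the conclusion of (3) form a subring $R\supseteq A[W\cup X]+[\Phi]$ of $A\{x\}$, and that $sr\in R$ implies $r\in R$. We show by induction along $V$ that every variable $v$ is in $R$. We may assume $v\notin W\cup X$, so that $v=\theta u$ with $u\in U$ and $\theta\neq1$. Since $\theta p_u\in[\Phi]$, equation \eqref{chain} and the induction hypothesis give $s_uv\in R$. Multiplying by the other factors of $s$, we get $sv\in R$, and so $v\in R$.
\end{proof}

\section{The model companion}\label{companion}

A \emph{$G$-differential ring} is a differential ring with an action $g\mapsto\sigma_g$ of $G$ by ring automorphisms commuting with $\Delta$. A \emph{morphism} is a ring homomorphism commuting with all $\delta_i$ and $\sigma_g$. We use the language of rings with function symbols for these operators, so that $\GDF$ is the theory of $G$-differential fields. A \emph{system} is a finite conjunction of equations in this language. Morphisms send solutions of systems to solutions. In a field, $t\neq0$ is equivalent to $\exists z\,(tz=1)$, so existential closedness can be tested on systems with parameters.

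The operators of a $G$-differential domain extend to its fraction field. If $A\to B$ and $A\to K$ are morphisms, then the rules
$$\delta_i(b\otimes k)=\delta_ib\otimes k+b\otimes\delta_ik,\qquad \sigma_g(b\otimes k)=\sigma_gb\otimes\sigma_gk$$
make $B\otimes_AK$ a $G$-differential ring, and the natural maps from $B$ and from $K$ are morphisms.

Call a finite tuple $c$ from a $G$-differential field \emph{$G$-stable} if the set of its entries is closed under $G$. In that case $\QQ\{c\}$ is a $G$-differential ring. As $G$ is finite, every finite tuple extends to a $G$-stable one.

\medskip

We first need a formula which guarantees that a tuple is a specialisation of $c$. The Ritt--Raudenbush basis theorem would provide one, but Lemma~\ref{reduction} is enough.

\begin{lemma}\label{special}
Let $c$ be a $G$-stable tuple. There is a quantifier-free formula $\chi_c(y)$, true of $c$, such that whenever $c'$ satisfies $\chi_c$ in a $G$-differential field $K'$, there is a morphism $\QQ\{c\}\to K'$ sending $c$ to $c'$.
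\end{lemma}

\begin{proof}
Apply Lemma~\ref{reduction} to $c$ over $\QQ$, in the variables $y$. By Hilbert's basis theorem, the ideal of elements of $\QQ[W]$ vanishing at $c$ has a finite generating set $\Psi$. Let $\chi_c(y)$ say that $\Phi\cup\Psi$ vanishes at $y$, that $s(y)\neq0$, and that $\sigma_g(y_i)=y_j$ for all $g,i,j$ with $\sigma_g(c_i)=c_j$.

Suppose that $\chi_c(c')$ holds and that $r\in\QQ\{y\}$ vanishes at $c$. Write $s^er\equiv r_0$ modulo $[\Phi]$, with $r_0\in\QQ[W][X]$. Then $r_0(c)=0$. By Lemma~\ref{reduction}(1), the coefficients of $r_0$ as a polynomial in $X$ vanish at $c$, so they lie in the ideal $(\Psi)$. Thus $r_0(c')=0$, and therefore $r(c')=0$. So $c\mapsto c'$ defines a differential homomorphism $\pi:\QQ\{c\}\to K'$. The differential homomorphisms $\pi\sigma_g$ and $\sigma_g\pi$ agree on $c$, and hence are equal.
\end{proof}

\begin{definition}
Let $A$ be a $G$-differential ring, $Z$ a possibly infinite set of ordinary indeterminates, and $f,h\in A[Z]$. A \emph{hypersurface algebra of type $(f,h)$} over $A$ is a $G$-differential ring extension $B$ of $A$ such that
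$$B\cong\big(A[Z]/(f)\big)[1/h]$$
as $A$-algebras. The operators play no role in this isomorphism.
\end{definition}

Suppose that $A=\QQ\{c\}$. Express the finitely many nonzero coefficients of $f$ and $h$ as differential polynomials in $c$ over $\QQ$, and let $f_y$ and $h_y$ be obtained by substituting $y$ for $c$. There is a formula $\irr_{f,h}(y)$ such that, in every differential field $K$,
$$K\models\irr_{f,h}(c')\iff f_{c'}\text{ is irreducible and does not divide }h_{c'}\text{ in }K[Z].$$
Indeed, a factor of a nonzero polynomial has no greater degree and involves no further variables, so we only have to quantify over finitely many coefficients.

\begin{definition}\label{axioms}
The theory $\GDCF$ consists of $\GDF$ and all sentences
\begin{equation}\tag{$\ast$}\label{ax}
\forall y\;\big(\chi_c(y)\wedge\irr_{f,h}(y)\;\longrightarrow\;\exists x\,\varphi(x,y)\big),
\end{equation}
where $c$ is a $G$-stable tuple from some $G$-differential field, and $\varphi(x,y)$ is a system such that $\varphi(x,c)$ has a solution in some hypersurface algebra of type $(f,h)$ over $\QQ\{c\}$.
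\end{definition}

The next proposition shows that there are enough hypersurface algebras.

\begin{proposition}\label{spread}
Let $K\subseteq L$ be $G$-differential fields, and let $d$ and $a$ be finite tuples from $K$ and $L$, respectively. Then $d$ extends to a $G$-stable tuple $c$ from $K$ such that $a$ lies in a $G$-differential subring $B\subseteq L$ which is a hypersurface algebra over $\QQ\{c\}$, of a type $(f,h)$ with $K\models\irr_{f,h}(c)$.
\end{proposition}

\begin{proof}
We may assume that $a$ is $G$-stable and that $L=K\langle a\rangle$. Take $W,X,\Phi,s$ from Lemma~\ref{reduction}. Evaluating part (3) at $a$ gives
\begin{equation}\label{contain}
A\{a\}\subseteq A[X(a),W(a),1/s(a)]
\end{equation}
for every differential subring $A\subseteq K$ containing the coefficients of $\Phi$.

\smallskip

\emph{The hypersurface.} The case $A=K$ shows that $L=K(X(a),W(a))$. Choose a transcendence basis $T$ of $L/K$ with $X(a)\subseteq T\subseteq X(a)\cup W(a)$. Then $L/K(T)$ is finite, so $L=K(T)[b]$ for some $b$. After multiplying $b$ by a nonzero element of $K[T]$, we may assume that its monic minimal polynomial $f$ over $K(T)$ lies in $K[T][Y]$. Regard $Z=T\cup\{Y\}$ as a set of indeterminates. Division by the monic polynomial $f$ shows that $Y\mapsto b$ induces an isomorphism
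\begin{equation}\label{present}
A[Z]/(f)\cong A[T,b]
\end{equation}
for every subring $A\subseteq K$ with $f\in A[Z]$.

\smallskip

\emph{The parameters.} Consider the finite set
$$E=W(a)\cup\{1/s(a)\}\cup\{\delta b:\delta\in\Delta\}\cup\{\sigma_gb:g\in G\}\subseteq K(T)[b].$$
Choose a nonzero $q\in K[T]$ with $qE\subseteq K[T,b]$. Only finitely many coefficients from $K$ are needed to write down $\Phi$, $f$, $q$ and the elements of $qE$. Extend $d$ to a $G$-stable tuple $c$ from $K$ containing these coefficients, and put
$$A=\QQ\{c\},\qquad C=A[T,b].$$
Then $q\in C$ and $E\subseteq C[1/q]$. By \eqref{contain}, also $A\{a\}\subseteq C[1/q]$.

\smallskip

\emph{The operators.} The ring $A\{a\}$ contains $A$ and $T$, and it is closed under $\Delta$ and $G$. The images of $b$ under the operators lie in $E$. Hence every $\delta\in\Delta$ and every $\sigma_g$ maps the generators of $C$, and so all of $C$, into $C[1/q]$. By the quotient rule, $C[1/q]$ is closed under $\Delta$, and so is its localisation
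$$B:=C[\,1/\sigma_g(q):g\in G\,].$$
Since $\sigma_g(C)\subseteq B$ and $G$ permutes the inverted elements, $B$ is closed under $G$ as well. It contains $a$.

Choose $e\in\NN$ with $q^e\sigma_g(q)\in C$ for all $g\in G$, and let $h_0\in C\setminus\{0\}$ be the product of these elements. One of the factors is $q^{e+1}$, so $B=C[1/h_0]$. Lift $h_0$ to $h\in A[Z]$. By \eqref{present}, $B$ is a hypersurface algebra of type $(f,h)$ over $A$. Finally, \eqref{present} with $K$ in place of $A$ shows that $K[Z]/(f)$ is a domain in which $h$ is nonzero. Thus $K\models\irr_{f,h}(c)$.
\end{proof}

\begin{theorem}\label{main}
The models of $\GDCF$ are exactly the existentially closed $G$-differential fields. Consequently $\GDF$ has a model companion, namely $\GDCF$.
\end{theorem}

\begin{proof}
Let $K$ be existentially closed. Consider an axiom \eqref{ax}, and let $B$ be a hypersurface algebra of type $(f,h)$ over $A=\QQ\{c\}$ in which $\varphi(x,c)$ has a solution. Suppose that $K\models\chi_c(c')\wedge\irr_{f,h}(c')$. Lemma~\ref{special} gives a morphism $A\to K$ with $c\mapsto c'$. As a $K$-algebra, the $G$-differential ring $B\otimes_AK$ is isomorphic to
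$$\big(K[Z]/(f_{c'})\big)[1/h_{c'}].$$
This is a domain, because $K[Z]$ has unique factorisation, $f_{c'}$ is irreducible, and $f_{c'}$ does not divide $h_{c'}$. So $L=\Frac(B\otimes_AK)$ is a $G$-differential field extending $K$. The morphism $B\to L$ sends $c$ to $c'$, and hence sends a solution of $\varphi(x,c)$ to a solution of $\varphi(x,c')$. By existential closedness, $\varphi(x,c')$ has a solution in $K$.

Conversely, let $K\models\GDCF$. Suppose that a system $\varphi(x,d)$, with parameters $d$ from $K$, has a solution $a$ in a $G$-differential field extension $L$. Take $c,B,f,h$ from Proposition~\ref{spread}, and add dummy variables to write the system as $\varphi(x,c)$. It has the solution $a$ in $B$, so the corresponding sentence \eqref{ax} is an axiom. Since $K\models\chi_c(c)\wedge\irr_{f,h}(c)$, the system has a solution in $K$.

The last assertion follows in the usual way. The theory $\GDF$ is inductive, so each of its models embeds in an existentially closed one. Every embedding between models of $\GDCF$ is existentially closed, so $\GDCF$ is model-complete by Robinson's test.
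\end{proof}

\begin{remark}
The integrability conditions of a system never have to be computed, because they are among the relations satisfied by $c$, and $\chi_c$ enforces all of those. For instance, if $\delta_1x=c_1\wedge\delta_2x=c_2$ has a solution in $B$, then $\delta_2c_1=\delta_1c_2$ holds in $A$, and hence after any specialisation.
\end{remark}

\section{The geometric axioms}\label{geometric}

The construction of the model companion is now complete. We check that its models are the ones described in \cite[Definition 3.1 and Remark 3.2]{HLS}. Characteristic sets appear here only because that description mentions them. We need just the following consequence of Ritt's division algorithm, in which $H_\Lambda$ is the product of the initials and separants of the members of $\Lambda$.

\begin{fact}[{\cite[Chapters I and IV]{Kolchin}}]\label{char}
Let $\Lambda$ be a characteristic set of a prime differential ideal $P$ in a differential polynomial ring over a differential field. Then $\Lambda$ is a finite subset of $P$, and $P$ contains neither $H_\Lambda$ nor any nonzero polynomial reduced with respect to $\Lambda$. Every zero of $\Lambda$ at which $H_\Lambda$ does not vanish is a zero of $P$.
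\end{fact}

Let $K$ be a $G$-differential field. For $n\geqslant1$, take differential indeterminates $\bar x=(x_{g,j}:g\in G,\ 1\leqslant j\leqslant n)$, and extend the action of $G$ from $K$ to $K\{\bar x\}$ by $\sigma_g(\theta x_{g',j})=\theta x_{gg',j}$. For an $n$-tuple $a$, put $\bar\sigma(a)=(\sigma_g(a_j))_{g,j}$.

\begin{corollary}\label{same}
The following are equivalent, where $n\geqslant 1$ is arbitrary and $P$ ranges over the $G$-invariant prime differential ideals of $K\{\bar x\}$.
\begin{enumerate}
\item $K\models\GDCF$.
\item For every $P$, every characteristic set $\Lambda$ of $P$ and every nonzero $r\in K\{\bar x\}$ reduced with respect to $\Lambda$, some $\bar\sigma(a)$ with $a\in K^n$ is a zero of $\Lambda$ but not of $H_\Lambda r$.
\item For every $P$ and every $r\in K\{\bar x\}\setminus P$, some $\bar\sigma(a)$ with $a\in K^n$ is a zero of $P$ but not of $r$.
\end{enumerate}
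In particular, conditions \textup{(2)} and \textup{(3)}, called $(\#)$ and $(\dagger)$ in \cite{HLS}, are first-order axiomatisable, and each describes the model companion of $\GDF$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, (1) means that $K$ is existentially closed. What remains is the standard argument with generic points, as in \cite{HLS}.

Assume (1), and let $r\notin P$. In the $G$-differential field $\Frac(K\{\bar x\}/P)$, the image of $\bar x$ is $\bar\sigma(b)$, where $b$ is the image of $(x_{1,j})_j$. This point is a zero of $\Lambda$ but not of $H_\Lambda r$. By existential closedness, the same holds for some $\bar\sigma(a)$ with $a\in K^n$. By Fact~\ref{char}, this proves both (2) and (3).

Conversely, either (2) or (3), applied with $r=1$, shows that every $P$ has a zero $\bar\sigma(a)$ with $a\in K^n$. Any system over $K$ can be written as $r_1(\bar\sigma(x))=\dots=r_k(\bar\sigma(x))=0$ with $r_i\in K\{\bar x\}$. Suppose that it has a solution $b$ in a $G$-differential field extension. The polynomials vanishing at $\bar\sigma(b)$ form a $G$-invariant prime differential ideal containing every $r_i$. So the system has a solution in $K$.
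\end{proof}

\section{Final remarks}\label{final}

\subsection{Scope of the proof}
Taking $G$ trivial in Theorem~\ref{main} gives the existence of $\DCFm$, and taking $m=0$ gives the characteristic zero case of the existence theorem in \cite{HK2018}. Neither was used in the proof. The further properties of $\GDCF$, such as supersimplicity and elimination of imaginaries over suitable parameters, are derived in \cite{HLS} once the companion is available, and we do not reprove them. Our axioms are indexed by algebras, and we make no claim that this particular list of sentences is recursive. We also bypass, rather than reprove, the auxiliary result of \cite{HLS} that characteristic sets of $G$-invariant prime differential ideals form definable families.

\subsection{PAC-differential fields}
The same argument yields the input needed for the route through \cite{HK2023}. Let $G$ be trivial, and replace ``irreducible'' by ``absolutely irreducible'' in $\irr_{f,h}$. This is still first-order, by quantifier elimination for algebraically closed fields. For irreducible $f\in K[Z]$, the field $\Frac(K[Z]/(f))$ is regular over $K$ exactly when $f$ is absolutely irreducible. The field $L$ in the first half of the proof of Theorem~\ref{main} has this form, and so does $K\langle a\rangle$ in the proof of Proposition~\ref{spread}. Hence the modified axioms hold in $K$ if and only if $K$ is existentially closed in all its regular differential field extensions. This recovers the theorem of \cite{LST} that PAC-differential fields form an elementary class.

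\begin{thebibliography}{99}

\bibitem{DLS}
J.~Dobrowolski and O.~Le\'on S\'anchez.
\newblock Fields with Lie-commuting and iterative operators.
\newblock Preprint, arXiv:2506.19489, 2025.

\bibitem{vddsch}
L.~van den Dries and K.~Schmidt.
\newblock Bounds in the theory of polynomial rings over fields. A nonstandard approach.
\newblock {\em Inventiones Mathematicae}, 76(1):77--91, 1984.

\bibitem{FJ}
M.~D. Fried and M.~Jarden.
\newblock {\em Field Arithmetic}.
\newblock Third edition, Springer, 2008.

\bibitem{Gog}
J.~Gogolok.
\newblock Existentially closed fields with operators in various categories.
\newblock Preprint, arXiv:2606.17038, 2026.

\bibitem{HK2018}
D.~M. Hoffmann and P.~Kowalski.
\newblock Existentially closed fields with finite group actions.
\newblock {\em Journal of Mathematical Logic}, 18(1):1850003, 2018.

\bibitem{HK2023}
D.~M. Hoffmann and P.~Kowalski.
\newblock PAC structures as invariants of finite group actions.
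\newblock {\em The Journal of Symbolic Logic}, published online 2023, doi:10.1017/jsl.2023.76.

\bibitem{HLS}
D.~M. Hoffmann and O.~Le\'on S\'anchez.
\newblock Model theory of differential fields with finite group actions.
\newblock {\em Journal of Mathematical Logic}, 22(1), 2022.
\newblock Numbering refers to arXiv:2012.14376.

\bibitem{Kac}
V.~G. Kac.
\newblock A differential analog of a theorem of Chevalley.
\newblock arXiv:math/0101210, 2001.

\bibitem{Kolchin}
E.~R. Kolchin.
\newblock {\em Differential Algebra and Algebraic Groups}.
\newblock Academic Press, 1973.

\bibitem{LST}
O.~Le\'on S\'anchez and M.~Tressl.
\newblock Differentially large fields.
\newblock {\em Algebra \& Number Theory}, 18(2):249--280, 2024.

\bibitem{McGrail}
T.~McGrail.
\newblock The model theory of differential fields with finitely many commuting derivations.
\newblock {\em The Journal of Symbolic Logic}, 65(2):885--913, 2000.

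\bibitem{Pierce}
D.~Pierce.
\newblock Fields with several commuting derivations.
\newblock {\em The Journal of Symbolic Logic}, 79(1):1--19, 2014.

\bibitem{Rosen}
E.~Rosen.
\newblock A differential Chevalley theorem.
\newblock Preprint, arXiv:0810.5486, 2008.

\bibitem{Tre2002}
M.~Tressl.
\newblock A structure theorem for differential algebras.
\newblock In {\em Differential Galois Theory}, Banach Center Publications 58, pages 201--206, 2002.

\bibitem{Tre2005}
M.~Tressl.
\newblock The uniform companion for large differential fields of characteristic $0$.
\newblock {\em Transactions of the American Mathematical Society}, 357(10):3933--3951, 2005.

\end{thebibliography}

\end{document}
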